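# A Short Proof of the Degrees of Freedom Regions of MIMO Networks with Delayed and Imperfect Current CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yi, Yang, Gesbert and Kobayashi determined the degrees of freedom (DoF) regions of the two-user MIMO broadcast channel (BC) and interference channel (IC) with perfect delayed and imperfect current channel state information at the transmitter (CSIT). We give one short proof of both regions, for all antenna numbers and all CSIT qualities. The converse rests on a virtual antenna obtained by *reflecting* the estimation error of a real one. This replaces the extremal inequality and the ergodic capacity bounds of the original proof by the chain rule. For achievability we keep the original block-Markov architecture and choose its power levels by a single formula. With this choice the decoding conditions follow directly from the outer bounds.

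## I. Introduction

Maddah-Ali and Tse [2] showed that channel knowledge can increase the DoF of a broadcast channel even when it is fully outdated. Vaze and Varanasi found the corresponding regions of the two-user MIMO BC [3] and IC [4]. The model in which the transmitter also holds a noisy estimate of the current channel was introduced in [5]. It was solved for single-antenna receivers in [6], [7], [8], and for arbitrary antenna numbers by Yi, Yang, Gesbert and Kobayashi [1]. Later work treated more users [9] and evolving feedback with symmetric antennas [10]. We know of no proof of the general result other than that of [1].

That proof has two demanding parts. Its converse reduces to Gaussian inputs by an extremal inequality [11], [12]. It then compares two ergodic log-determinants, using sliding-window rank counts and a case analysis on the eigenvalues of the input covariance. Its achievability treats the BC and the IC separately, with piecewise power allocations and, for the IC, a third power level.

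An elementary converse is known for the BC with two transmit antennas and single-antenna receivers [7]. It adds a statistically equivalent copy of a receiver and inverts the channel. Related arguments appear in [3], [4], [13]. But inversion needs as many outputs as there are transmit antennas, so by itself it gives the wrong weights when the transmitter has more antennas than both receivers together.

This paper makes the following simplifications.

- **Converse.** We use a dependent copy of one antenna, whose estimation error is reflected along the channel of the antenna we want to simulate. Subtracting the copy from the original gives the wanted output directly, in any dimension. All the outer bounds that involve CSIT follow from this one lemma.
- **Achievability.** User $k$ creates interference of dimension $\min\{d_k,e_k\}$, where $d_k$ is its own DoF and $e_k$ is the room left at the other receiver. Two power levels then suffice for every configuration. Each decoding constraint is evaluated from one minor of the channel matrix.
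- **One argument for both networks.** The two regions are written as a single system of inequalities and proved together.

The regions are due to [1], as is the use of block-Markov encoding [15] and backward decoding [16] for this problem. Multicasting quantized interference goes back to [5], [6], [7]. Our Lemma 2 plays the role of [1, Lemma 3] and [9, Proposition 4], and the last step of the converse follows the outline of [1], [4]. Reflection is a classical coupling device [14], but we have not seen it used for DoF bounds. No DoF result or lemma from these papers is assumed.

Sections II and III give the model and the theorems. Section IV contains two examples, Section V the achievability, and Section VI the converse. The two main lemmas are proved in the Appendix.

**Notation.** Throughout, $\{k,j\}=\{1,2\}$, and statements are meant for both choices of $k$. Logarithms are binary and $\|\cdot\|$ is the Frobenius norm. Constants in $O(\cdot)$ depend only on the antenna numbers. A *standard Gaussian* matrix or vector has i.i.d. $\mathcal{CN}(0,1)$ entries. If $Q$ is square and standard Gaussian, then $|\det Q|^2$ is a product of independent gamma variables, so $\mathbb E\log|\det Q|^2$ is finite.

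## II. System Model

### A. The Two Networks

Receiver $k$ has $N_k$ antennas and observes
$$
y_k(t)=H_k(t)x(t)+z_k(t)\quad\text{(BC)},\qquad
y_k(t)=H_{k1}(t)x_1(t)+H_{k2}(t)x_2(t)+z_k(t)\quad\text{(IC)}.
$$
Here $x(t)\in\mathbb C^M$ and $x_k(t)\in\mathbb C^{M_k}$. Each input has mean power at most $P$ at every time. The noise is standard Gaussian and independent across receivers and time.

For the BC we put $M_1=M_2=M$ and $H_{k1}=H_{k2}=H_k$. The total number of transmit antennas is denoted by $M_\Sigma$. It equals $M$ for the BC and $M_1+M_2$ for the IC.

### B. Assumptions and Definitions

Let $\mathcal H(t)$ collect the channel matrices and $\hat{\mathcal H}(t)$ their estimates. The *state* is $\Xi(t)=(\mathcal H(t),\hat{\mathcal H}(t))$.

**Assumption 1.** Each channel matrix into Receiver $k$ is a sum $\hat H+\tilde H$ of an estimate and an error, with entries $\mathcal{CN}(0,1-\sigma_k^2)$ and $\mathcal{CN}(0,\sigma_k^2)$ respectively. At each time all these entries are independent. The state process is stationary and ergodic, and
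$$
\Xi^{t-1}\to\hat{\mathcal H}(t)\to\mathcal H(t)
$$
is a Markov chain. The two messages, the states and the noise are mutually independent. The CSIT quality is
$$
\alpha_k=-\lim_{P\to\infty}\frac{\log\sigma_k^2}{\log P}\in[0,1].
$$

This is the model of [1]. Stationarity and ergodicity are tacit there and explicit in [6, Assumption 2]. We use them only for achievability.

The messages $W_1,W_2$ are uniform. The input at time $t$ is a function of $(\Xi^{t-1},\hat{\mathcal H}(t))$ and of the message or messages held by that transmitter. Receiver $k$ decodes $W_k$ from its $n$ outputs $Y_k$ and from $\Omega=\Xi^n$.

Let $\mathcal C(P)$ be the set of rate pairs achievable with vanishing error probability. The *DoF region* is the closed convex set of all $d\in\mathbb R_+^2$ such that
$$
w\cdot d\le\limsup_{P\to\infty}\ \sup_{R\in\mathcal C(P)}\frac{w\cdot R}{\log P}\qquad\text{for all }w\in\mathbb R_+^2 .
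$$

## III. Main Results

Put
$$
q_k=\min\{M_k,N_j\},\qquad p_k=\min\{M_k,N_1+N_2\},\qquad \tilde N_k=\min\{N_k,M_\Sigma\}.
$$

**Theorem 1** ([1, Theorem 1]). *The DoF region of the BC is the set of $d\in\mathbb R_+^2$ with*
$$
d_k\le\min\{M,N_k\},\qquad d_1+d_2\le\min\{M,N_1+N_2\},\qquad
\frac{d_j}{q_k}+\frac{d_k}{p_k}\le1+\frac{p_k-q_k}{p_k}\alpha_j .
$$

**Definition 1.** Condition $C_k$ holds if the network is an IC with $M_k\ge N_j$, $M_j<N_k$ and $M_1+M_2>N_1+N_2$.

**Theorem 2** ([1, Theorem 2]). *The DoF region of the IC is the set of $d\in\mathbb R_+^2$ with*
$$
\begin{aligned}
d_k&\le\min\{M_k,N_k\},\\
d_1+d_2&\le\min\{M_1+M_2,\ N_1+N_2,\ \max\{M_1,N_2\},\ \max\{M_2,N_1\}\},\\
\frac{d_j}{q_k}+\frac{d_k}{p_k}&\le\frac{\tilde N_j}{q_k}+\frac{p_k-q_k}{p_k}\alpha_j,\\
d_k+\frac{N_k+2N_j-M_j}{N_j}\,d_j&\le N_1+N_2+(N_k-M_j)\alpha_j\qquad\text{if }C_k\text{ holds}.
\end{aligned}
$$

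Define
$$
r_k=p_k-q_k=\min\{M_k-q_k,N_k\},\qquad e_k=\tilde N_j-d_j .
$$
Both theorems say that the DoF region is the set of $d\in\mathbb R_+^2$ with
$$d_k\le\min\{M_k,N_k\},\tag{1}$$
$$d_k\le e_k+r_k,\tag{2}$$
$$d_k\le e_k+r_k\Big(\frac{e_k}{q_k}+\alpha_j\Big),\tag{3}$$
$$d_1+d_2\le M_j+e_k+(N_k-M_j)\Big(\frac{e_k}{q_k}+\alpha_j\Big)\qquad\text{if }C_k\text{ holds}.\tag{4}$$

Indeed, the two instances of (2) give the sum bound, because
$$
\tilde N_j+r_k=\min\{M_\Sigma,\ N_1+N_2,\ \max\{M_k,N_j\}\}.
$$
Inequality (3) is the weighted bound multiplied by $p_k$; note that $\tilde N_j=q_k$ in the BC. Inequality (4) is the last bound of Theorem 2, since $q_k=\tilde N_j=N_j$ under $C_k$.

Section V shows that (1)–(4) are sufficient, and Section VI that they are necessary.

## IV. Achievability: Two Examples

This section is only an illustration.

### A. A Broadcast Channel

Take $(M,N_1,N_2)=(2,1,1)$, $\alpha_1=\alpha_2=\alpha$, and $d_1=d_2=(2+\alpha)/3$. Each receiver has room $e=(1-\alpha)/3$ for interference.

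Each user therefore sends one stream at power $P^{e}$. It sends a second stream at power $P^{e+\alpha}$ in the estimated null space of the other receiver. Both arrive there at power $P^e$, and this interference is quantized and multicast in the next block. The two streams carry $e+(e+\alpha)=(2+\alpha)/3$ DoF, which is (3) with equality.

### B. An Interference Channel

Take $(M_1,M_2,N_1,N_2)=(6,2,4,3)$, $\alpha_1=\alpha_2=0$, and $d=(5/3,2)$. Here (4) is tight.

Receiver 2 has room $e_1=1$ over three antennas, so Transmitter 1 sends six streams at power $P^{1/3}$. These could carry 2 DoF, but only $5/3$ are wanted. In [1] the rate equals the sum of the power exponents, so one stream has to be lowered to a third level. We leave the powers alone and use a smaller codebook.

## V. Achievability: the General Scheme

Fix $d$ satisfying (1)–(4). Since the DoF region is closed, we may assume $d_1,d_2>0$. Set
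$$
\eta_k=\min\{d_k,e_k\},\qquad A_k=\frac{\eta_k}{q_k},\qquad A_k'=\min\{1,A_k+\alpha_j\}.\tag{5}
$$
Since $d_k\le M_k$ and $0\le e_k\le N_j$, we have $0\le\eta_k\le q_k$. Fix also a back-off factor $\theta\in(0,1)$.

We construct signals $x_1$ and $x_2$. In the BC the transmitter sends $x_1+x_2$.

### A. Spatial Precoding

At each time define matrices $G_k,L_k,V_k,V_k'$ as follows.

- If $M_k>N_j$, put $G_k=H_{jk}$ and $L_k=I$. Let $[V_k\ V_k']$ have $q_k+r_k$ orthonormal columns, chosen as a function of $\hat H_{jk}$, such that the span of the $q_k$ columns of $V_k$ contains the range of $\hat H_{jk}^{\mathsf H}$. Then $\hat H_{jk}V_k'=0$.
- If $M_k\le N_j$, put $G_k=V_k=I$ and $L_k=H_{jk}$. Here $r_k=0$ and $V_k'$ is empty.

In both cases $G_k$ has $q_k$ rows and $H_{jk}=L_kG_k$.

Given a common symbol $c_k\in\mathbb C^{M_k}$ and a private symbol $v_k=(a_k,a_k')\in\mathbb C^{q_k}\times\mathbb C^{r_k}$, let
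$$
x_k=\sqrt P\,c_k+u_k,\qquad u_k=P^{\theta A_k/2}\,V_ka_k+P^{\theta A_k'/2}\,V_k'a_k' .
$$
All codeword entries will be drawn independently and uniformly from the unit disc. Every codebook then has peak power $O(P)$. Running the scheme with $P$ divided by a constant meets the power constraint and changes no exponent.

### B. Interference Quantization

Let $s_k\in\mathbb Z[\mathrm i]^{q_k}$ be $G_ku_k$ with its real and imaginary parts rounded to integers. When $r_k>0$ we have $G_kV_k'=\tilde H_{jk}V_k'$. Since $\theta A_k'-\alpha_j\le\theta A_k$, it follows that
$$
\Gamma_k:=1+\mathbb E\|s_k\|^2=O\big(P^{\theta A_k}+\sigma_j^2P^{\theta A_k'}\big)\le P^{\theta A_k+o(1)} .
$$

Consider a block of $n$ symbols. By the ergodic theorem, with probability tending to one, the sequence $s_k^n$ lies in the set $\Lambda_k$ of lattice points of squared norm at most $n\Gamma_k$.

The unit cubes centred at these points lie in a ball of radius $\sqrt{n\Gamma_k}+\sqrt{nq_k/2}$ in $\mathbb C^{nq_k}$. Comparing volumes gives
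$$
\frac1n\log|\Lambda_k|\le q_k\log\Gamma_k+O(1)\le\big(\theta\eta_k+o(1)\big)\log P .\tag{6}
$$

### C. Block-Markov Encoding

There are $B$ blocks of length $n$. For each block and each user, draw two fresh codebooks:

- a common codebook indexed by $\Lambda_k$;
- a private codebook of rate $\theta^2d_k\log P$.

In block $b$, user $k$ sends the private codeword of a new message $w_{k,b}$. It also sends the common codeword indexed by its sequence $s_k^n$ from block $b-1$, which it can compute from delayed CSIT. If that sequence lies outside $\Lambda_k$, a fixed index is sent and we count an error. The common indices of block 1 and the private messages of block $B$ are fixed in advance.

### D. Backward Decoding

The private codewords of block $B$ are known, so both receivers can compute $s_1^n$ and $s_2^n$ for that block.

Suppose Receiver $k$ knows these two sequences for block $b$. At each time in the block it forms
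$$
\bar y_k=\begin{bmatrix}y_k-L_js_j\\ s_k\end{bmatrix}
=\sqrt P\begin{bmatrix}H_{kk}\\0\end{bmatrix}c_k+\sqrt P\begin{bmatrix}H_{kj}\\0\end{bmatrix}c_j+\begin{bmatrix}H_{kk}\\G_k\end{bmatrix}u_k+\zeta_k ,\tag{7}
$$
where
$$
\zeta_k=\begin{bmatrix}z_k+L_j(G_ju_j-s_j)\\ s_k-G_ku_k\end{bmatrix},\qquad \mathbb E\|\zeta_k\|^2=O(1).
$$
Averaged over the private codebook of user $j$, this is a multiple-access channel with inputs $c_1,c_2,v_k$. It is memoryless given the states. Decoding all three inputs yields $w_{k,b}$ and the two sequences of block $b-1$, so the receiver can continue backwards.

For a nonempty set $\mathcal S\subseteq\{c_1,c_2,v_k\}$, let $R_{\mathcal S}$ be the total rate of its codebooks, and put
$$
I_{\mathcal S}=I(\mathcal S;\bar y_k\mid\mathcal S^c,\Xi).
$$
The standard random coding argument for the multiple-access channel (see [17]) shows that the error probability vanishes as $n\to\infty$ if
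$$
R_{\mathcal S}<I_{\mathcal S}\qquad\text{for every }\mathcal S.\tag{8}
$$

We recall why. For a small $\delta>0$, accept a triple of codewords if each of its seven information densities exceeds $n(R_{\mathcal S}+\delta)$. The true triple passes with probability tending to one, by the ergodic theorem. A triple that is wrong exactly in $\mathcal S$ passes with probability at most $2^{-n(R_{\mathcal S}+\delta)}$, and there are at most $2^{nR_{\mathcal S}}$ such triples. The codebooks of a block are independent of the states and of the indices sent in it. The dependence of those indices on earlier blocks is therefore harmless.

### E. Achievability Analysis

Put $\tau_k=\min\{r_k,\tilde N_k-q_j\}\ge0$, and define $\rho_{\mathcal S},m_{\mathcal S},g_{\mathcal S}$ by the following table.

| Row | $\mathcal S$ | $\rho_{\mathcal S}$ | $m_{\mathcal S}$ | $g_{\mathcal S}$ |
|---|---|---|---|---|
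| 1 | $c_k$ | $\eta_k$ | $\min\{M_k,N_k\}$ | $0$ |
| 2 | $c_j$ | $\eta_j$ | $q_j$ | $0$ |
| 3 | $c_1,c_2$ | $\eta_1+\eta_2$ | $\tilde N_k$ | $0$ |
| 4 | $c_k,v_k$ | $\eta_k+d_k$ | $\min\{M_k,N_k\}$ | $\eta_k$ |
| 5 | $c_1,c_2,v_k$ | $\eta_1+\eta_2+d_k$ | $\tilde N_k$ | $\eta_k$ |
| 6 | $v_k$ | $d_k$ | $0$ | $\eta_k+r_kA_k'$ |
| 7 | $c_j,v_k$ | $\eta_j+d_k$ | $q_j$ | $\eta_k+\tau_kA_k'$ |

**Lemma 1.** *In every row, $I_{\mathcal S}\ge(m_{\mathcal S}+\theta g_{\mathcal S})\log P-O(1)$.*

*Proof.* See Appendix A. ∎

We claim that in every row
$$
\rho_{\mathcal S}\le m_{\mathcal S}+g_{\mathcal S}.\tag{9}
$$

*Rows 1–5.* These follow at once from three consequences of (1) and (5):
$$
\eta_k\le d_k\le\min\{M_k,N_k\},\qquad \eta_j\le q_j,\qquad \eta_j+d_k\le\tilde N_k .\tag{10}
$$

*Row 6.* This is trivial if $\eta_k=d_k$. If $\eta_k=e_k$, it is (2) and (3) taken together.

*Row 7.* If $\eta_k=d_k$, this follows from row 2. If $\tau_k=r_k$, it follows by adding rows 2 and 6. So let $\eta_k=e_k$ and $\tau_k=\tilde N_k-q_j<r_k$. If $\tau_k=0$ or $A_k'=1$, the right side of (9) is at least $\tilde N_k$, and (10) suffices.

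In the remaining case $0<\tau_k<r_k$ and $A_k'=e_k/q_k+\alpha_j$. From $\tau_k>0$, the network is an IC and $q_j=M_j<N_k$. From $r_k>\tau_k$, we get $M_k-N_j>\tilde N_k-M_j>0$. Hence $\tilde N_k=N_k$ and $C_k$ holds. Row 7 now follows from (4), because $\eta_j\le d_j$. This proves (9).

By (6), $R_{\mathcal S}\le(\theta\rho_{\mathcal S}+o(1))\log P$, with a further saving of $(\theta-\theta^2)d_k\log P$ when $v_k\in\mathcal S$. By Lemma 1 and (9),
$$
I_{\mathcal S}\ge\big(\theta\rho_{\mathcal S}+(1-\theta)m_{\mathcal S}\big)\log P-O(1).
$$
Every row has $v_k\in\mathcal S$ or $m_{\mathcal S}\ge1$, so (8) holds for all large $P$.

A union bound over the $B$ blocks and the two receivers shows that some choice of codebooks achieves the rates $\frac{B-1}{B}\theta^2d_k\log P$. Letting $B\to\infty$ and $\theta\to1$ proves achievability in both theorems. ∎

## VI. Converse

Besides Fano's inequality, we use two routine entropy bounds and the reflection lemma.

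For the routine bounds, let $y=Fx+z$, where $F$ is $a\times m$, $\mathbb E\|F\|^2=O(1)$ and $\mathbb E\|x\|^2=O(P)$. The input may depend on the channel. Let $y'=Qx+z'$, where $Q$ is $m\times m$ standard Gaussian. The noises are standard Gaussian and independent of each other and of everything else. Then
$$h(y\mid F)-h(z)\le\min\{a,m\}\log P+O(1),\tag{11}$$
$$h(y\mid y',F,Q)-h(z)\le O(1).\tag{12}$$

For (11), the Gaussian maximum entropy bound gives $\min\{a,m\}\,\mathbb E\log(1+\|F\|^2\,\mathbb E[\|x\|^2\mid F])$. Now use $1+uv\le(1+u)(1+v)$ and Jensen's inequality. For (12), subtract $FQ^{-1}y'$ from $y$. This leaves $z-FQ^{-1}z'$, and $\|Q^{-1}\|=O(\|Q\|^{m-1}/|\det Q|)$.

Given $\Omega$ and both messages, only noise remains in the outputs. Summed over time, (11) and (12) therefore bound the information that the corresponding $n$-letter outputs carry about the messages.

### A. The Cost of One More Antenna

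**Lemma 2 (reflection).** *Let $(x,U)$ be jointly distributed, with $x\in\mathbb C^m$ of finite power. Let $H=\hat H+\tilde H$ be $N\times m$, where $\tilde H$ has i.i.d. $\mathcal{CN}(0,\sigma^2)$ entries, $0<\sigma\le1$, and is independent of $(x,U)$. Let $\hat H$ and the row vector $f$ be functions of $U$. Put $y=Hx+z$ and $y_0=fx+z_0$, where $(z,z_0)$ is standard Gaussian and independent of $(x,U,H)$. Then*
$$
I(x;y_0\mid y,H,U)\le\frac1N\,I(x;y\mid H,U)+\log\frac1{\sigma^2}+\log\big(1+\mathbb E\|f\|^2\big)+\kappa,
$$
*where $\kappa$ is an absolute constant.*

*Proof.* See Appendix B. ∎

In words, an extra antenna pointed in any direction is worth at most an average existing antenna plus $\log(1/\sigma^2)$.

Fix a sequence of reliable codes with rates $(R_1,R_2)$. The Fano terms are absorbed in $nO(1)$. The information that user $k$ leaks to Receiver $j$ is
$$
J=I(W_k;Y_j\mid W_j,\Omega).
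$$
By Fano's inequality and (11),
$$
nR_j+J\le I(W_1,W_2;Y_j\mid\Omega)+nO(1)\le n\tilde N_j\log P+nO(1).\tag{13}
$$
Thus $J/(n\log P)$ plays the role of $e_k$.

In the IC, $x_j$ is known given $(W_j,\Omega)$, so we subtract its contribution from all outputs and write $x=x_k$. In the BC, $x$ is the whole input. In both networks, under this conditioning, the two receivers see $H_{jk}x+z_j$ and $H_{kk}x+z_k$.

**Lemma 3.** *Let $y'(t)=\Theta(t)y_k(t)$, where $\Theta(t)$ has $r$ orthonormal rows and is a function of the channels into Receiver $k$ at time $t$. Then*
$$
I(W_k;Y_j,Y'\mid W_j,\Omega)\le J+r\Big(\frac J{N_j}+n\log\frac1{\sigma_j^2}\Big)+nO(1).
$$

*Proof.* Let $U_t$ consist of $W_j$, the outputs $y_j$ and $y'$ before time $t$, the past states, the current estimates, and all current channel matrices other than $H_{jk}(t)$. By Assumption 1, $\tilde H_{jk}(t)$ is independent of $(x(t),U_t)$.

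Given $\Xi^t$, the messages and the signals up to time $t$ are independent of later states. The chain rule therefore gives
$$
I(W_k;Y_j,Y'\mid W_j,\Omega)=\sum_t I\big(x(t);y_j(t),y'(t)\mid H_{jk}(t),U_t\big),
$$
$$
J\ge\sum_t I\big(x(t);y_j(t)\mid H_{jk}(t),U_t\big).
$$
The second line is an inequality because adding the past of $y'$ to the conditioning can only reduce the entropy of $y_j(t)$.

Given the input and the channels, the outputs are independent. Suppressing $t$ and the conditioning on $(H_{jk},U_t)$, we get
$$
I(x;y_j,y')\le I(x;y_j)+\sum_{i=1}^rI(x;y_i'\mid y_j).
$$
Apply Lemma 2 to each of the last $r$ terms, with $f$ the $i$th row of $\Theta H_{kk}$, and sum over $t$. ∎

### B. Proof of Bounds (1)–(3)

Bound (1) follows from $nR_k\le I(W_k;Y_k\mid W_j,\Omega)+nO(1)$ and (11).

Next, let $y'$ consist of the first $r_k$ antennas of Receiver $k$. Either $r_k=N_k$, so that $y'=y_k$, or $N_j+r_k\ge M_k$. In the second case $(y_j,y')$ contains $M_k$ outputs with a square standard Gaussian channel, and (12) applies to the other antennas. In both cases
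$$
nR_k\le I(W_k;Y_j,Y_k\mid W_j,\Omega)+nO(1)\le I(W_k;Y_j,Y'\mid W_j,\Omega)+nO(1).
$$
If $r_k>0$ then $N_j=q_k$. Bounding the contribution of $Y'$ either by (11) or by Lemma 3 gives
$$
R_k\le\frac Jn+r_k\min\Big\{\log P,\ \frac{J}{nq_k}+\log\frac1{\sigma_j^2}\Big\}+O(1).
$$
Substitute $J/n\le\tilde N_j\log P-R_j+O(1)$ from (13), divide by $\log P$, and let $P\to\infty$. This gives (2) and (3).

### C. Proof of Bound (4)

Suppose $C_k$ holds. Since $N_k>M_j$, bound (12) applied to the input $x_j$ gives $I(W_j;Y_j\mid Y_k,W_k,\Omega)\le nO(1)$. Hence
$$
\begin{aligned}
n(R_1+R_2)&\le I(W_k;Y_k\mid\Omega)+I(W_j;Y_k,Y_j\mid W_k,\Omega)+nO(1)\\
&\le I(W_1,W_2;Y_k\mid\Omega)+nO(1).
\end{aligned}
$$

Choose $\Theta(t)$ with $N_k-M_j$ orthonormal rows and $\Theta(t)H_{kj}(t)=0$, and put $y'=\Theta y_k$. Complete $\Theta(t)$ to a unitary matrix. By (11), the other $M_j$ outputs carry at most $nM_j\log P+nO(1)$ bits.

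Since $(Y',\Omega)$ is independent of $W_j$, we have $I(W_1,W_2;Y'\mid\Omega)=I(W_k;Y'\mid W_j,\Omega)$. Lemma 3 now gives
$$
R_1+R_2\le M_j\log P+\frac Jn+(N_k-M_j)\Big(\frac J{nN_j}+\log\frac1{\sigma_j^2}\Big)+O(1).
$$
Using (13) and $N_j=q_k$, we obtain (4). This completes the proof of Theorems 1 and 2. ∎

## VII. Conclusion

Both DoF regions of [1] are governed by the amount of interference each user leaves at the other receiver. The reflection lemma limits what a user can deliver for a given amount. The allocation (5) attains that limit. The converse needs no reduction to Gaussian inputs, and its error terms depend only on the antenna numbers.

## Appendix

### A. Proof of Lemma 1

*Reduction to a minor.* Regard (7) as a linear map of $(c_k,c_j,a_k',a_k)$ plus the disturbance $\zeta_k$. Let $\xi$ be a set of input coordinates belonging to $\mathcal S$. Let $K_P$ be an almost surely invertible square submatrix of the map, with columns $\xi$.

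Given the state and all other input coordinates, $\bar y_k$ determines $K_P\xi$ up to an error of power $O(1)$. The inputs are independent, and each has differential entropy $\log\pi$. Therefore
$$
I_{\mathcal S}\ge h(\xi)-h(\xi\mid\bar y_k,\xi^c,\Xi)\ge\mathbb E\log|\det K_P|^2-O(1).\tag{14}
$$
The last step is the maximum entropy bound. It does not require $\zeta_k$ to be independent of the inputs.

*Choice of the minor.* Let $\nu=r_k$ in row 6, $\nu=\tau_k$ in row 7, and $\nu=0$ otherwise. Take the following columns:

- $m_{\mathcal S}$ coordinates of the common symbols in $\mathcal S$ (in the BC, all from one symbol);
- $\nu$ coordinates of $a_k'$;
- all $q_k$ coordinates of $a_k$, if $v_k\in\mathcal S$.

Take $m_{\mathcal S}+\nu\le N_k$ rows from the upper part of (7). If $v_k\in\mathcal S$, take also the $q_k$ lower rows. Removing the powers of $P$ from the columns gives
$$
|\det K_P|^2=P^{m_{\mathcal S}+\theta g_{\mathcal S}}\,|\det K|^2,\qquad
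K=\begin{bmatrix}K_{11}&K_{12}\\K_{21}&D\end{bmatrix},\qquad D=G_kV_k,
$$
with $K=K_{11}$ if $v_k\notin\mathcal S$. It remains to show that $\mathbb E\log|\det K|\ge-O(1)$, which also gives invertibility.

*The determinant.* For square matrices $X,Y$, Jensen's formula for the polynomial $\lambda\mapsto\det(X+\lambda Y)$ gives
$$
\frac1{2\pi}\int_0^{2\pi}\log|\det(X+e^{\mathrm i\psi}Y)|\,d\psi\ge\max\{\log|\det X|,\ \log|\det Y|\}.\tag{15}
$$
The bound by $\log|\det Y|$ follows by exchanging $X$ and $Y$.

If $\nu=0$, then $K_{21}=0$ and $K_{11}$ is a submatrix of the physical channel into Receiver $k$. So $K_{11}$ is standard Gaussian.

If $\nu>0$, no column of $c_k$ is used. In the BC no common column is used at all, since there $\tau_k=0$. The columns of $[V_k\ V_k']$ are orthonormal, and the channels into the two receivers are independent. Hence $[K_{11}\ K_{12}]$ is standard Gaussian given $(H_{jk},\hat H_{jk})$, and these two matrices determine $K_{21}$ and $D$. Multiplying $K_{12}$ by a phase thus preserves the law of $K$. By (15), replacing $K_{12}$ by zero does not increase $\mathbb E\log|\det K|$.

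In both cases
$$
\mathbb E\log|\det K|\ge\mathbb E\log|\det K_{11}|+\mathbb E\log|\det D|,
$$
where empty blocks have determinant one. The first term is a finite constant.

If $M_k\le N_j$, then $D=I$. Otherwise $D=\hat H_{jk}V_k+\tilde H_{jk}V_k$. Given $\hat H_{jk}$, the second summand is $\sigma_j$ times a standard Gaussian matrix, so its law is invariant under phases. The first summand has squared absolute determinant $\det(\hat H_{jk}\hat H_{jk}^{\mathsf H})$. By the Cauchy–Binet formula, this is at least the squared modulus of any fixed maximal minor of $\hat H_{jk}$. So (15) yields
$$
\mathbb E\log|\det D|^2\ge q_k\log\max\{1-\sigma_j^2,\ \sigma_j^2\}-O(1)\ge-O(1).
$$
Together with (14), this proves the lemma. ∎

### B. Proof of Lemma 2

All informations and entropies below are conditioned on $(H,U)$. Let $h_i=\hat h_i+\tilde h_i$ be the $i$th row of $H$, let $y_i=h_ix+z_i$, and put
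$$
\delta_i=I(x;y_i\mid y_1,\dots,y_{i-1}),\qquad\text{so that}\qquad\sum_{i=1}^N\delta_i=I(x;y).
$$
Fix $i$. Write $f=\|f\|\phi$, where $\phi$ is a unit row vector that is a function of $U$. Then $\gamma=\tilde h_i\phi^{\mathsf H}/\sigma$ is $\mathcal{CN}(0,1)$. Define the reflected antenna
$$
h_i^\star=\hat h_i+\tilde h_i(I-2\phi^{\mathsf H}\phi)=h_i-2\sigma\gamma\phi,\qquad y_i^\star=h_i^\star x+z_i^\star,
$$
where $z_i^\star$ is fresh $\mathcal{CN}(0,1)$ noise.

*The reflected antenna is worth as much as the real one.* Let $H^\star$ be $H$ with row $i$ replaced by $h_i^\star$. Since $I-2\phi^{\mathsf H}\phi$ is unitary, $H^\star$ and $H$ have the same law given $(x,U)$. Hence
$$
(x,U,H^\star,y_1,\dots,y_{i-1},y_i^\star)\quad\text{and}\quad(x,U,H,y_1,\dots,y_{i-1},y_i)
$$
have the same law. Given $U$, the matrices $H$ and $H^\star$ determine each other, so conditioning on either is the same. Consequently
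$$
I(x;y_i^\star\mid y)\le I(x;y_i^\star\mid y_1,\dots,y_{i-1})=\delta_i .\tag{16}
$$
The inequality holds because the outputs are independent given $(x,H,U)$.

*The two antennas together reveal $fx$.* We have $y_i-y_i^\star=2\sigma\gamma\,\phi x+z_i-z_i^\star$. Therefore
$$
y_0-\frac{\|f\|}{2\sigma\gamma}\,(y_i-y_i^\star)=z_0-\frac{\|f\|}{2\sigma\gamma}\,(z_i-z_i^\star).
$$
Given $(H,U)$, the right side is Gaussian with variance $1+\|f\|^2/(2\sigma^2|\gamma|^2)$. Thus
$$
\begin{aligned}
I(x;y_0\mid y,y_i^\star)&=h(y_0\mid y,y_i^\star)-h(z_0)\le\mathbb E\log\Big(1+\frac{\|f\|^2}{2\sigma^2|\gamma|^2}\Big)\\
&\le\log\frac1{\sigma^2}+\log\big(1+\mathbb E\|f\|^2\big)+\kappa,
\end{aligned}\tag{17}
$$
where $\kappa=\mathbb E\log(1+|\gamma|^{-2})<\infty$.

By the chain rule,
$$
I(x;y_0\mid y)\le I(x;y_i^\star\mid y)+I(x;y_0\mid y,y_i^\star).
$$
Insert (16) and (17), and average over $i=1,\dots,N$. ∎

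## References

[1] X. Yi, S. Yang, D. Gesbert, and M. Kobayashi, "The degrees of freedom region of temporally correlated MIMO networks with delayed CSIT," *IEEE Trans. Inf. Theory*, vol. 60, no. 1, pp. 494–514, 2014. Numbering follows arXiv:1211.3322.

[2] M. A. Maddah-Ali and D. Tse, "Completely stale transmitter channel state information is still very useful," *IEEE Trans. Inf. Theory*, vol. 58, no. 7, 2012.

[3] C. S. Vaze and M. K. Varanasi, "The degrees of freedom regions of two-user and certain three-user MIMO broadcast channels with delayed CSIT," arXiv:1101.0306.

[4] C. S. Vaze and M. K. Varanasi, "The degrees of freedom region and interference alignment for the MIMO interference channel with delayed CSI," arXiv:1101.5809.

[5] M. Kobayashi, S. Yang, D. Gesbert, and X. Yi, "On the degrees of freedom of time correlated MISO broadcast channel with delayed CSIT," in *Proc. IEEE ISIT*, 2012.

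[6] S. Yang, M. Kobayashi, D. Gesbert, and X. Yi, "Degrees of freedom of time correlated MISO broadcast channel with delayed CSIT," arXiv:1203.2550.

[7] T. Gou and S. A. Jafar, "Optimal use of current and outdated channel state information: Degrees of freedom of the MISO BC with mixed CSIT," arXiv:1203.1301.

[8] J. Chen and P. Elia, "Degrees-of-freedom region of the MISO broadcast channel with general mixed-CSIT," arXiv:1205.3474.

[9] J. Chen, S. Yang, and P. Elia, "On the fundamental feedback-vs-performance tradeoff over the MISO-BC with imperfect and delayed CSIT," arXiv:1302.0806.

[10] J. Chen and P. Elia, "Symmetric two-user MIMO BC and IC with evolving feedback," arXiv:1306.3710.

[11] T. Liu and P. Viswanath, "An extremal inequality motivated by multiterminal information-theoretic problems," *IEEE Trans. Inf. Theory*, vol. 53, no. 5, 2007.

[12] H. Weingarten, T. Liu, S. Shamai, Y. Steinberg, and P. Viswanath, "The capacity region of the degraded multiple-input multiple-output compound broadcast channel," *IEEE Trans. Inf. Theory*, vol. 55, no. 11, 2009.

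[13] R. Tandon, S. A. Jafar, and S. Shamai, "Minimum CSIT to achieve maximum degrees of freedom for the MISO BC," arXiv:1211.4254.

[14] T. Lindvall and L. C. G. Rogers, "Coupling of multidimensional diffusions by reflection," *Ann. Probab.*, vol. 14, no. 3, 1986.

[15] T. M. Cover and A. El Gamal, "Capacity theorems for the relay channel," *IEEE Trans. Inf. Theory*, vol. 25, no. 5, 1979.

[16] F. M. J. Willems and E. C. van der Meulen, "The discrete memoryless multiple-access channel with cribbing encoders," *IEEE Trans. Inf. Theory*, vol. 31, no. 3, 1985.

[17] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge University Press, 2011.
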